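# Coherence spaces separate connected proof-nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tortora de Falco showed that coherence spaces identify distinct cut-free proof-nets of multiplicative exponential linear logic (MELL). He conjectured that this cannot happen for connected nets, those without weakening or ⊥. We prove the conjecture in a stronger form: every connected net is separated from all other MELL nets by one point of its interpretation over a finite coherence space. This holds for the multiset-based model, Girard's set-based model and hypercoherences, and for a larger class of nets that allows some weakenings. The proof uses hypersequents to record which parts of a proof are still independent, and gives each part its own coordinates in an ordered free group.

## 1. Introduction

A model of linear logic is *injective* on a class of cut-free proof-nets if distinct nets in the class have distinct interpretations. We study injectivity for coherence spaces, the model from which linear logic arose [10].

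Points of the interpretation are computed by *experiments*, which copy each box some number of times and label the axioms. To read a net off a point, one wants distinct axioms to have distinct labels. The relational model always allows this. In a coherence space, however, the premises of a contraction must have incoherent labels, and these constraints can conflict. For example, put two axioms side by side and contract both pairs of ends, giving ⊢ ?X, ?X^⊥. The two labels must be both coherent and incoherent, so they are equal.

### Previous results

- Tortora de Falco [18] proved that the multiset-based coherent model is not injective for MELL. He proved that it is injective for the fragment (?⅋)LL, with formulas

  A ::= X | X^⊥ | A⊗A | A⅋A | ?A⅋A | A⅋?A | !A.

  He conjectured injectivity for connected nets, and reduced the conjecture to the existence of injective experiments.
- Di Donna and Tortora de Falco [7] treated a fragment of the connected nets. Pagani [15] refuted injectivity for polarised nets with weakening.
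- The *relational* model is injective for connected nets, by de Carvalho and Tortora de Falco [6], and for all of MELL, by de Carvalho [5]. Guerrieri, Pellissier and Tortora de Falco [11] showed that two copies of each box determine a connected net. These results do not settle the coherent case, because a relational point need not lie in the web of a coherence space.

To my knowledge the conjecture has remained open. The attribution of the conjecture and its reduction, and the descriptions of [7] and [15], are from memory. No proof below depends on them.

### New results

Unless stated otherwise, a *proof* is a cut-free MELL sequent proof with atomic axioms and without Mix. We write N(π) for the net of π.

A vertex of a net is *void* if it is a ⊥, a weakening, or a ⅋ of two void vertices. A proof is *admissible* if no void vertex of its net is a premise of a ⊗, ! or ? vertex.

Every proof without weakening and ⊥ is admissible. So is every proof of a sequent of formulas A and ?A with A in (?⅋)LL, because a vertex whose type is in that grammar is never void.

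Theorems A and B and Corollary C hold in both the set-based and the multiset-based coherent model. A valuation of the atoms *extends* a coherence space E if the space of each atom contains E as an induced subspace.

**Theorem A (injective experiments).** Let π be admissible. Let t be any expansion of π in which every box instance is copied at least once. There is a coherence space E_t, whose web is the set of axioms of t, such that labelling each axiom by itself is an experiment under every valuation extending E_t.

**Theorem B (one point determines the net).** For every admissible π there are a finite coherence space E and a point x with the following property. Under every valuation extending E, and for every proof π′ of the same sequent, admissible or not,

x ∈ ⟦π′⟧ if and only if N(π′) = N(π).

**Corollary C (the conjecture).** Interpret every atom by the countable random graph. If π is admissible and ⟦π⟧ ⊆ ⟦π′⟧, then N(π) = N(π′). In particular, two proofs without weakening and ⊥, possibly with cuts, have the same interpretation exactly when they have the same cut-free net.

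Theorems A and B also hold for hypercoherences (Section 8). In the set-based model, none of the three connectives can be dropped from the definition of admissibility (Section 7). All webs in that model are finite when the atoms are, so Theorem B is an analogue of Statman's finite completeness theorem [17].

### Method and credits

We write derivations in the style of Montesi and Peressotti's *Classical Transitions* [14]. A judgement is a hypersequent [1] whose bars separate independent parts of a proof. Tensor then becomes a one-premise rule that consumes a bar. On nets, this bookkeeping is related to Danos's contractibility criterion [3].

We give each vertex a *height* in an ordered free group, and let each sequent of a hypersequent translate its heights independently of the others. A tensor acts across a bar, so its premises can be aligned. A contraction acts within one sequent, so its premises can be compared. The heights then determine which axioms should be coherent.

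Ordering the vertices of a graph by a group order is in the spirit of Mineyev [13] and Louder and Wilton [12]. Recovering boxes from two copies is the idea of [11]. Void vertices are a variant of the erasing nodes of [8].

The proofs of Theorems A and B use two published facts: soundness of the models, and the existence of a bi-invariant total order on a free group.

## 2. Proofs, nets and experiments

Formulas are built from the literals X, X^⊥ and the units 1, ⊥ by ⊗, ⅋, ! and ?.

### The models

A *bag* is a finite set in the set-based model and a finite multiset in the multiset-based model. Accordingly, + is union or sum.

A coherence space is a set, its *web*, with a reflexive symmetric relation called coherence. Write x ⌣ y if x and y are not coherent. Write x ≍ y if x = y or x ⌣ y.

The dual E^⊥ has the same web as E, and two distinct points are coherent in exactly one of E and E^⊥. The units have web {∗}. The connectives are interpreted as follows.

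- A⊗B has the product web, and (x,y) ⌣ (x′,y′) iff x ⌣ x′ or y ⌣ y′.
- A⅋B has the product web, and (x,y) ≍ (x′,y′) iff x ≍ x′ and y ≍ y′.
- The web of !A consists of the bags of pairwise coherent points. Here u ⌣ u′ iff x ⌣ x′ for some x ∈ u and x′ ∈ u′.
- The web of ?A consists of the bags of pairwise ≍ points. Here u ≍ u′ iff x ≍ x′ for all x ∈ u and x′ ∈ u′.

A proof denotes a set of tuples, with one coordinate for each conclusion.

- An axiom denotes the diagonal, and the 1 rule denotes {∗}.
- The ⊥ rule appends ∗, and weakening appends the empty bag.
- The ⅋ rule pairs two coordinates. The ⊗ rule combines a tuple from each premise and pairs the active coordinates.
- Dereliction replaces a coordinate by its singleton bag.
- Contraction adds two bags, provided their sum is in the web.
- Promotion of a proof π₀ of ⊢ ?Δ, A gives the tuples (ū₁+…+ū_k, [x₁,…,x_k]). Here k ≥ 0, each (ūᵢ,xᵢ) is in ⟦π₀⟧, and each coordinate of ū₁+…+ū_k must be in its web.

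Soundness [10, 18] says that ⟦π⟧ is a clique: *two tuples of ⟦π⟧ that are ≍ in every coordinate are equal.* In the promotion clause, ūᵢ and ūⱼ are ≍ in every coordinate. Hence

(†) xᵢ ≍ xⱼ implies (ūᵢ,xᵢ) = (ūⱼ,xⱼ).

In particular, [x₁,…,x_k] is automatically in the web of !A.

### Forests

A *forest* on a sequent Γ is a finite rooted forest with typed vertices and one root for each formula of Γ, such that:

- literals and units have no children;
- a vertex of type A⊗B or A⅋B has a left child of type A and a right child of type B;
- a vertex of type !A or ?A has an unordered, possibly empty, set of children of type A;
- the literal vertices are partitioned into *axioms*, each joining a positive end of some type X to a negative end of type X^⊥.

Each vertex corresponds to an occurrence of a subformula in Γ, its *address*. Many vertices may share an address. A vertex *contains a literal* if it or one of its descendants is a literal.

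A vertex is *void* if it has type ⊥, is a childless ?-vertex, or is a ⅋-vertex with two void children. The other vertices form the *core*. The parent of a core vertex is in the core.

A forest is *admissible* if every !-vertex has a child and no ⊗-, !- or ?-vertex has a void child. In an admissible forest, the childless core vertices are the literals and the vertices of type 1.

A *cover* is a map between forests on Γ that preserves roots, addresses and axioms, and maps the children of each vertex onto the children of its image. A cover is surjective. By induction on types, it preserves and reflects both being void and containing a literal. Hence its source is admissible iff its target is.

### Expansions and nets

The *expansions* of a proof are forests defined by induction on the proof.

- An axiom gives two linked roots, and the 1 rule gives one root.
- The ⊥ rule and weakening add a childless root.
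- The ⅋ rule gives the two active roots a common parent. The ⊗ rule does the same in the disjoint union of an expansion of each premise.
- Dereliction gives the active root a new ?-parent.
- Contraction merges the two active roots, keeping all their children.
- Promotion from ⊢ ?Δ, A takes disjoint expansions t₁,…,t_k of the premise, with k ≥ 0. For each formula of ?Δ it merges the k corresponding roots into one, which is childless if k = 0. It gives the k roots c₁,…,c_k of type A a common !-parent.

In the promotion case, the vertices of tᵢ other than its ?Δ roots form the *compartment* K(cᵢ). A compartment is closed under children and axioms. Its roots are cᵢ and some children of ?-vertices.

The *net* N(π) is the expansion with k = 1 everywhere, together with its compartments, now called *boxes*. Nets are equal when they are isomorphic by a map preserving addresses, parents, axioms and boxes. This is the standard syntax with generalised ?-links [4]. The proof π is admissible exactly when N(π) is an admissible forest.

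Subproofs of admissible proofs are admissible. Indeed, once a vertex has a parent, no rule changes its descendants or the connective of its parent.

An expansion is *positive* if every !-vertex has a child. Sending each vertex of a positive expansion to the vertex of which it is a copy is a cover of N(π). So a positive expansion of π is admissible iff π is.

### Experiments

A *labelling* λ assigns to each axiom on X a point of the web of X. It extends to vertices as follows:

- a literal takes the label of its axiom, and a unit takes ∗;
- a ⊗- or ⅋-vertex takes the pair of its children's labels;
- a !- or ?-vertex takes the bag of its children's labels.

Call a vertex *valid* if its label lies in the web of its type. Children of valid vertices are valid. An *experiment* is a labelled expansion whose roots are valid. Its *result* is the tuple of root labels.

**Lemma 1.**

(a) ⟦π⟧ is the set of results of experiments of π. In the set-based model, every point of ⟦π⟧ is the result of an experiment in which the children of each !-vertex have pairwise distinct labels.

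(b) A labelled expansion is an experiment provided that λ(a) ≍ λ(b) for any two valid children a, b of a common ?-vertex.

*Proof.* (a) Use induction on π. The clauses for labelled expansions match those for ⟦π⟧, and a sub-bag of a bag in the web is in the web. For the last assertion, (†) shows that equal xᵢ in a promotion come from equal tuples. Repeated tuples can be omitted without changing any union.

(b) Use induction on π. The hypothesis passes to the expansions of the premises, so these are experiments. New units, pairs, empty bags and singleton bags are in their webs. A merged ?-root is valid by the hypothesis. In a promotion, the merged roots are therefore valid, and the new !-root is then valid by (a) and (†). ∎

## 3. Hypersequent derivations

Let t be an admissible forest. A *hypersequent* γ₁ | … | γ_n is a collection of disjoint non-empty sets of core vertices, called sequents. The *initial* hypersequent has one sequent for each axiom, consisting of its two ends, and one singleton sequent for each vertex of type 1.

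There are two rules. In both, a is a core vertex and b₁,…,b_k are all its core children, with k ≥ 1.

**Join**, when a is a ⊗- or !-vertex:

H | γ₁,b₁ | … | γ_k,b_k ⟹ H | γ₁,…,γ_k,a.

**Group**, when a is a ⅋- or ?-vertex:

H | γ,b₁,…,b_k ⟹ H | γ,a.

These are k-ary forms of the ⊗ and ⅋ rules of [14], in a context H. The forest is *derivable* if the rules lead from the initial hypersequent to the single sequent consisting of all its core roots.

A vertex is *built* once it has appeared in the derivation. The *component* of a sequent consists of its members and their core descendants. Both rules preserve the following invariant:

> The components partition the built vertices. Every axiom, and every parent–child edge between built vertices, lies within one component.

**Lemma 2.** Every positive expansion t of an admissible proof is derivable. So is each of its compartments, regarded as a forest.

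*Proof.* We prove by induction on the proof that deleting any set of ?-roots of t leaves a derivable forest. The children of a deleted root become roots and are kept.

It suffices to treat the forest t⁻ obtained by deleting all the ?-roots of t. A deleted core root can then be restored by one Group step, and a void root needs no step.

- For an axiom or the 1 rule, the initial hypersequent suffices.
- For ⊥, weakening, contraction and dereliction, t⁻ has the same core as the expansion of the premise with some of its ?-roots deleted.
- For ⅋, derive the expansion of the premise with its inactive ?-roots deleted. Then apply Group, unless the new root is void.
- For ⊗ and promotion, derive the expansions of the premises side by side, each with its inactive ?-roots deleted. This gives one sequent for each expansion. The active roots are in the core by admissibility, so Join applies.

A compartment is a positive expansion of a subproof with some ?-roots deleted, so it is also derivable. ∎

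A *switching* selects one core child of each core ⅋- or ?-vertex. The other core children of these vertices are *unselected*. The *switching graph* has the core as its vertex set. Its edges are the axioms, all edges from a ⊗- or !-vertex to a child, and the edges to selected children.

**Lemma 3.** In a derivable forest every switching graph is a tree. If a ?-vertex has at least two children, each of them contains a literal.

*Proof.* Each component spans a tree throughout the derivation. This holds initially. Group attaches one new leaf to a tree, and Join connects disjoint trees through one new vertex.

Suppose a child b of a ?-vertex contains no literal and has a sibling. A switching that selects the sibling disconnects b from its parent, a contradiction. ∎

## 4. Heights

Fix a derivable forest t, and choose m ≥ 1 bounding the arities of its !-vertices. Let F be the free group on generators

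g_{α,i} (α an address, 1 ≤ i ≤ m) and e_{α,α′} (α, α′ addresses).

Every free group has a total order such that x < y implies uxv < uyv for all u and v [2, Chapter 3]. Fix such an order on F. Number the generators so that g_α := g_{α,1} is the largest of g_{α,1},…,g_{α,m}.

Direct each edge of the core and mark it with a generator:

- An axiom goes from its positive end, at address α, to its negative end, at address α′. Its mark is e_{α,α′}.
- An edge from a ⊗-, ⅋- or ?-vertex to a core child at address α has mark g_α.
- The edges from a !-vertex to its k children, at address α, have marks g_{α,1},…,g_{α,k} in any order. The child reached by g_{α,1} is the *first* child.

**Lemma 4.** There are a switching S and an injective map h from the core to F such that, for every edge a → b with mark g:

1. h(b) = h(a)g if the edge is in the switching graph of S;
2. h(b) ≤ h(a)g otherwise.

*Proof.* We construct S and h along a derivation, maintaining (1) and (2) on the built vertices.

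Multiplying all heights in one component on the left by a fixed element preserves (1) and (2). This is because no edge between built vertices leaves a component, and the order is left-invariant.

Initially, give height 1 to each vertex of type 1 and to the positive end of each axiom. The height of the negative end is the mark of the axiom.

Suppose a is built from b₁,…,b_k, and let fᵢ be the mark of a → bᵢ.

- *Join.* The bᵢ lie in different components. Multiply the component of bᵢ on the left by fᵢh(bᵢ)⁻¹, and set h(a) = 1. Then h(bᵢ) = h(a)fᵢ for every i.
- *Group.* Set h(a) = maxᵢ h(bᵢ)fᵢ⁻¹, and select a child attaining the maximum. By right-invariance, h(bᵢ) ≤ h(a)fᵢ for every i, with equality for the selected child.

It remains to prove that h is injective. At each vertex of the switching graph, the incident edges have distinct marks:

- the edge from its parent is indexed by its own address, whereas edges to its children are indexed by other addresses;
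- the children of a ⊗-vertex have different addresses;
- the edges to the children of a !-vertex have different second indices;
- a ⅋- or ?-vertex keeps only one child edge;
- a literal lies on only one axiom.

By Lemma 3, distinct core vertices a and b are joined by a simple path. Reading its marks, inverted on edges traversed backwards, gives a non-empty reduced word. By (1) this word equals h(a)⁻¹h(b). Hence h(a) ≠ h(b). ∎

Say that a is *lower* than b if h(a) < h(b). Lemma 4 and the choice of g_α give:

**(M)** If b is a core child of a and has address α, then h(b) ≤ h(a)g_α. Equality holds if a is a ⊗-vertex, if b is selected, or if b is the first child of a !-vertex.

## 5. Proof of Theorem A

Let t be a positive expansion of an admissible proof. It is derivable by Lemma 2. Take S and h from Lemma 4, let T be the switching tree of S, and fix a core root z.

A core vertex a is *rising* if a ≠ z and the next vertex on the path in T from a to z is not the parent of a. So the next vertex is a child of a or its axiom partner. We need three facts.

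**(R1)** Exactly one end of each axiom is rising.

The end farther from z is rising. The nearer end has no children, so it is z or its path continues to its parent.

**(R2)** Every unselected child is rising.

It is not a root, and T has no edge from it to its parent.

**(R3)** A rising vertex that is not a literal has a rising child. If it is a ⅋- or ?-vertex, all its core children are rising.

The next vertex on its path is a child. That child is not z, and the path does not return to the parent, so the child is rising. For a ⅋- or ?-vertex this is the selected child, and (R2) covers the others.

By (R3), every rising vertex contains a literal.

### The coherence space

The web of E_t is the set of axioms of t. Let ℓ and ℓ′ be distinct axioms, with positive ends a, b and negative ends a′, b′ respectively.

- If a and b have the same address, put ℓ ⌣ ℓ′ in E_t iff the lower of a, b is rising.
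- If a′ and b′ have the same address, put ℓ ⌣ ℓ′ in E_t^⊥ iff the lower of a′, b′ is rising.
- If neither clause applies, make ℓ and ℓ′ coherent in E_t.

The first two clauses agree when both apply. In that case the two axioms have the same mark, so a is lower than b iff a′ is lower than b′. The two lower ends therefore belong to the same axiom, and by (R1) exactly one of them is rising. This is what duality requires.

Take any valuation extending E_t, and label each axiom by itself.

**Lemma 5.**

(a) If a is void, then λ(a) ≍ y for every y in the web of its type.

(b) If a ≠ b have the same address and a contains a literal, then λ(a) ≠ λ(b).

*Proof.* Both parts are inductions on the type.

(a) The web of ⊥ has one point, the empty bag is ≍ every point of ?A, and ≍ in A⅋B is componentwise.

(b) Distinct literal vertices of the same type belong to distinct axioms. If a is not a literal, it has a child a₁ containing a literal. By induction, λ(a₁) differs from the label of every child of b at the address of a₁. Hence λ(a) ≠ λ(b). ∎

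**Lemma 6.** Let a and b be valid core vertices with the same address. If a is lower than b and a is rising, then λ(a) ⌣ λ(b).

*Proof.* Use induction on the common type. It is not a unit, since a contains a literal.

*Literals.* This is the definition of E_t.

*Tensor.* By (R3), a has a rising child a₁, at some address α. Let b₁ be the child of b at α. It is in the core by admissibility. By (M),

h(a₁) = h(a)g_α < h(b)g_α = h(b₁).

By induction λ(a₁) ⌣ λ(b₁), and so λ(a) ⌣ λ(b).

*Type !A.* Take a rising child a₁ of a and the first child b₁ of b, both at address α. By (M),

h(a₁) ≤ h(a)g_α < h(b)g_α = h(b₁).

Again λ(a₁) ⌣ λ(b₁), and so λ(a) ⌣ λ(b).

*Types A⅋B and ?A.* Let a₁ and b₁ be any children of a and b with a common address α. We claim that λ(a₁) ≍ λ(b₁).

If either is void, use Lemma 5(a). Otherwise a₁ is rising by (R3), and the two heights differ because h is injective. If a₁ is lower than b₁, apply the induction hypothesis. If b₁ is lower than a₁, then

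h(b₁) < h(a₁) ≤ h(a)g_α < h(b)g_α.

By (M), b₁ is unselected, so it is rising by (R2). The induction hypothesis now applies to the pair (b₁,a₁). This proves the claim.

The claim gives λ(a) ≍ λ(b). These labels are distinct by Lemma 5(b), so λ(a) ⌣ λ(b). ∎

Now let a and b be distinct valid children of a ?-vertex, with a lower than b. Both are in the core. By (M), the selected child has the greatest height among its siblings. So a is unselected, and hence rising. Lemma 6 gives λ(a) ⌣ λ(b).

By Lemma 1(b), the labelling is an experiment. This proves Theorem A. ∎

## 6. Proof of Theorem B

### The doubled expansion

For a !-vertex v of N(π), put k(v) = 2 if v contains a literal, and k(v) = 1 otherwise. Let D(π) be the expansion in which every copy of v has k(v) children.

Unfolding the definition gives an explicit description. The boxes containing a vertex a of N(π) are nested. Let their !-vertices be v₁,…,v_d, outermost first.

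- The copies of a are the pairs (a,ε), where ε = ε₁…ε_d and 1 ≤ εⱼ ≤ k(vⱼ).
- The vertex (b,η) is a child of (a,ε) iff b is a child of a and ε is a prefix of η.
- An axiom joining a to a′ gives an axiom joining (a,ε) to (a′,ε) for each ε.
- The compartment of the i-th child of a !-vertex (v,ε) consists of the (a,η) such that a is in the box of v and εi is a prefix of η.

In particular, D(π) depends only on N(π). The next lemma is the form of the two-copy theorem of [11] that we need.

**Lemma 7.** Let π and π′ be admissible proofs of the same sequent. If D(π) and D(π′) are isomorphic as forests, with compartments forgotten, then N(π) = N(π′).

*Proof.* We first recover the compartments from the forest D(π). Let c be a child of a !-vertex v. For a switching S, remove the edge between v and c from the switching tree, and let C_S be the part containing c. We claim that

core of K(c) = ⋂_S C_S.

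Every switching restricts to a switching of K(c). By Lemmas 2 and 3, the core of K(c) is connected in this restriction, which does not contain v. This proves ⊆.

For ⊇, suppose first that v contains no literal. Then C_S consists of c and some of its descendants, all of which lie in K(c).

Otherwise v has a second child c′. Apart from the edge between v and c, every edge leaving K(c) joins some b ∈ K(c) to a parent that is a ?-vertex. By the explicit description, the corresponding copy of b in K(c′) has the same parent. Choose S to select a child in K(c′) at each such parent. Then C_S ⊆ K(c), which proves the claim.

The roots of K(c) are children of !- or ?-vertices, so they are not void. Hence a void vertex lies in K(c) iff it has a parent in K(c). The forest therefore determines every compartment, and any isomorphism D(π) → D(π′) preserves compartments.

Now choose one child of each !-vertex of D(π), and delete the compartments of all unchosen children. A vertex (a,ε) survives iff each εⱼ is the index chosen at (vⱼ, ε₁…ε_{j−1}). So exactly one copy of each vertex of N(π) survives. By the explicit description, the survivors, with the surviving parts of their compartments, form a copy of N(π), whatever the choices were.

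Transporting the choices along the isomorphism gives N(π) = N(π′). ∎

### The separating point

Let π be admissible. Put t = D(π) and E = E_t, and let x be the result of the experiment in Theorem A.

If N(π′) = N(π), then D(π′) is isomorphic to t, so x ∈ ⟦π′⟧ by Lemma 1(a).

Conversely, suppose x ∈ ⟦π′⟧, and let t′ be an experiment of π′ with result x. In the set-based model, use Lemma 1(a) to choose t′ so that the children of each !-vertex have distinct labels.

**Step 1: there is a label-preserving cover φ: t′ → t.**

If a !- or ?-vertex of t has at least two children, each of them contains a literal. For ! this follows from the definition of D(π), and for ? from Lemma 3. By Lemma 5(b), these children have distinct labels.

Define φ starting from the roots. At a ⊗- or ⅋-vertex, preserve left and right. At a !- or ?-vertex a, send each child to the unique child of φ(a) with the same label. Since a and φ(a) have equal labels, this is well defined and maps children onto children.

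The two ends of an axiom of t′ have the same label and dual types. The only literals of t with that label are the two ends of one axiom. So φ preserves axioms and is a cover.

Moreover, φ is injective on the children of each !-vertex. In the multiset-based model this holds because the bag has no repetitions. In the set-based model it holds by the choice of t′.

**Step 2: π′ is admissible.**

Since t′ covers the admissible forest t, it is admissible, and in particular positive. It therefore covers N(π′), so π′ is admissible. By Lemma 2, t′ is derivable.

**Step 3: φ is an isomorphism.**

Choose a switching of t. Lift it to t′ by selecting, at each core ⅋- or ?-vertex a, one child that maps to the selected child of φ(a). Both switching graphs are trees by Lemma 3, and φ maps edges of the first to edges of the second.

In the switching tree of t′, the map φ is injective on the neighbours of each vertex. Indeed, it sends the parent, the children and the axiom partner to neighbours of the same kind. It is injective on the children of a ⊗- or !-vertex, and a ⅋- or ?-vertex has only one adjacent child.

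Thus φ sends paths without backtracking to paths without backtracking. In a tree, a non-empty path without backtracking has distinct endpoints. Hence φ is injective on the core.

A void vertex is a root or a child of a ⅋-vertex. So it is determined by its address and its parent, if it has one. Induction on the distance from the roots extends injectivity to void vertices. Finally, a bijective cover is an isomorphism.

**Step 4: conclusion.**

By Step 3, a !-vertex of t′ has two children if it contains a literal, and one child otherwise. The cover t′ → N(π′) preserves and reflects containing a literal, so t′ is D(π′). Lemma 7 gives N(π′) = N(π). This proves Theorem B. ∎

*Proof of Corollary C.* The countable random graph contains every finite graph as an induced subgraph [16]. After renaming points, the valuation therefore extends the space E of Theorem B. Since x ∈ ⟦π⟧ ⊆ ⟦π′⟧, the two nets are equal.

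For the last assertion, use the standard facts that the interpretation depends only on the net and is invariant under cut elimination [10, 18]. Eliminating cuts from a proof without weakening and ⊥ introduces neither rule, so the resulting proof is admissible. ∎

By sequentialisation [3], the nets of such proofs are exactly the nets without weakening and ⊥ whose correctness graphs, at every box depth, are acyclic and connected. These are the connected nets of the conjecture.

## 7. The hypothesis cannot be dropped

In the multiset-based model, some restriction is necessary by the counterexamples of [18]. In the set-based model, each part of admissibility is needed.

**Proposition 8.** If void children are allowed under any one of ?, ⊗ or !, the set-based model is no longer injective.

*Proof.* Consider the following constructions.

| Connective | Start from | One round | Conclusion |
|---|---|---|---|
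| ? | ⊢ 1 | introduce ⊥, derelict | ⊢ 1, ?⊥ |
| ⊗ | ⊢ 1 | introduce ⊥, tensor with ⊢ 1, derelict | ⊢ 1, ?(⊥⊗1) |
| ! | ⊢ ?1 | introduce ⊥, promote, derelict | ⊢ ?1, ?!⊥ |

From the second round on, contract the new formula with its previous copy. After n rounds the last root has n children. So each row gives infinitely many distinct nets, whose void vertices occur only under the indicated connective.

Each conclusion has no atoms, so its set-based web is finite and independent of the valuation. Two of the nets must therefore have the same interpretation. ∎

## 8. Hypercoherences

We recall Ehrhard's set-based model [9]. A *hypercoherence* is a web with a family of non-empty finite subsets, called coherent, that includes all singletons. A non-empty finite set is *strictly incoherent* if it is not coherent. It is *incoherent* if it is a singleton or strictly incoherent. The coherent sets of the dual are the incoherent sets.

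A *section* of a set U of sets is a subset of ⋃U that meets every member of U. The connectives are interpreted as follows.

- In A⊗B, a set is strictly incoherent iff one of its projections is.
- In A⅋B, a set is incoherent iff both its projections are.
- The web of !A consists of the finite sets whose non-empty subsets are all coherent. A set of such points is strictly incoherent iff one of its sections is.
- The web of ?A consists of the finite sets whose non-empty subsets are all incoherent. A set of such points is incoherent iff all its sections are.

Proofs are interpreted by the clauses of Section 2. Soundness says that a non-empty finite subset of ⟦π⟧ whose projections are all incoherent is a singleton.

**Theorem D.** Theorems A and B hold with hypercoherences in place of coherence spaces.

*Proof.* In a promotion, the ?Δ projections of any non-empty set of the tuples (ūᵢ,xᵢ) are incoherent. By soundness, such a set is a singleton whenever its last projection is incoherent. This replaces (†).

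Lemma 1 follows as before. The hypothesis of part (b) now says that the labels of any non-empty set of valid children of a ?-vertex form an incoherent set.

Lemma 5(b) is unchanged. Lemma 5(a) now says that any finite set containing the label of a void vertex is incoherent. The same induction proves it, since a set containing the empty bag has no sections.

Define E_t on sets of at least two axioms as follows.

- If their positive ends share an address, the set is strictly incoherent in E_t iff the lowest positive end is rising.
- If their negative ends share an address, the set is strictly incoherent in E_t^⊥ iff the lowest negative end is rising.
- Otherwise the set is coherent in E_t.

When both of the first two clauses apply, the lowest positive end and the lowest negative end lie on the same axiom. The clauses therefore agree by (R1).

The analogue of Lemma 6 is this: *if W is a set of at least two valid core vertices at one address, and its lowest member a is rising, then λ(W) is strictly incoherent.* We prove it by induction on the type. For literals it is the definition.

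*Tensor.* Choose a side on which a has a rising child, and take the children of all members of W on that side. By (M), the child of a is the lowest of them. By induction, the corresponding projection is strictly incoherent.

*Type !A.* Take a rising child of a and the first child of every other member of W. By (M), the child of a is the lowest of them. By induction, their labels form a strictly incoherent section.

*Types A⅋B and ?A.* Every projection or section of λ(W) has the form λ(W′), where W′ is a set of children at one address α that includes a child of each member of W. If W′ has a void member, then λ(W′) is incoherent.

Otherwise let c be the lowest member of W′. If c is a child of a, it is rising by (R3). If c is a child of some b ≠ a, take a child a₁ ∈ W′ of a. Then

h(c) < h(a₁) ≤ h(a)g_α < h(b)g_α,

so c is unselected and hence rising. In both cases λ(W′) is incoherent by induction. Thus λ(W) is incoherent, and it is not a singleton by Lemma 5(b). This completes the induction.

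The lowest of any two or more children of a ?-vertex is unselected, and hence rising. So Lemma 1(b) gives Theorem A. The proof of Theorem B uses the model only through Theorem A and Lemma 1(a), and so it applies unchanged. ∎
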